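\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cont}{\operatorname{Cont}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}

\title{Jet schemes and generating sequences of divisorial valuations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

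\begin{document}
\maketitle

\begin{abstract}
Let $v$ be a divisorial valuation centered at the origin of $\A^d$, in any characteristic. We prove that a family of polynomials is a generating sequence of $v$ if and only if, for every $q\geq1$, its jet equations define the scheme of arcs of order at least $qv$. Each of these schemes has finitely many equations, even when the graded algebra of $v$ is not finitely generated, and the generators of value $m$ appear as soon as $q>m(m-1)/2$. So minimal generating sequences can be read from the equations of jet schemes in every dimension, as Mourtada showed for $d=2$. As an application, these equations give embeddings $\A^d\hookrightarrow\A^N$ for which $v$ is the trace of a monomial valuation.
\end{abstract}

\footnotetext{\textbf{2020 Mathematics Subject Classification.} 13A18, 14E15, 14E18, 14M25.}

\section{Introduction}

Fix an algebraically closed field $\K$ of any characteristic. Put $R=\K[x_1,\ldots,x_d]$ and $X=\A^d=\Spec R$, and let $\m$ be the ideal of the origin. Consider a divisorial valuation $v$ centered at the origin, with value group $\mathbb Z$. Its valuation ideals and its graded algebra are
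$$\cP_m=\{h\in R\mid v(h)\geq m\},\qquad \gr_vR=\bigoplus_{m\geq0}\cP_m/\cP_{m+1}.$$
By a family we mean a possibly infinite family $\f=(f_i)$ of nonzero elements of $\m$. It is a \emph{generating sequence} of $v$ if the initial forms $\ini_vf_i$ generate the $\K$-algebra $\gr_vR$.

Each multiple $qv$, $q\geq1$, is the order of vanishing along the generic arc of an irreducible closed subset $W_q$ of the arc space $X_\infty$, its maximal divisorial set \cite{ELM,I}. Write $h^{(j)}$ for the coefficient of $t^j$ in the expansion of $h\in R$ along the universal arc. The functions $h^{(j)}$ with $j<qv(h)$ vanish on $W_q$. In the ring of the arc space of the germ $(X,0)$, they give the ideals
$$J_q=\big(h^{(j)}\mid h\in R,\ j<qv(h)\big),\qquad J_q(\f)=\big(f_i^{(j)}\mid j<qv(f_i)\big).$$
The scheme $V(J_q)$ parametrizes the arcs of order at least $qv$.

\begin{defi}
A family $\f$ is a \emph{$q$-system} if $J_q(\f)=J_q$. It is a minimal $q$-system if no proper subfamily is a $q$-system.
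\end{defi}

We want to recover the generating sequences of $v$ from these equations. The earlier work falls into three groups.\\

1) For $d=2$, there is a finite generating sequence, given by curvettes \cite{S}. Mourtada \cite{Mo} extracted a minimal one from the equations of $W_1$. He deduced an embedding of $\A^2$ for which $v$ is the trace of a monomial valuation \cite[Proposition 4.1]{Mo}, and raised the problem of treating general divisorial valuations. Finite sets of plane valuations are used in the same way in \cite{FGM}. These arguments rest on the theory of plane branches.\\

2) For $d\geq3$, the algebra $\gr_vR$ need not be finitely generated \cite{CGP}. There are algebraic constructions of generators, by key polynomials \cite{CMT} or by lifting relations \cite{KM}, which do not involve jets.\\

3) On the side of arcs, de Fernex, Ein and Ishii \cite{dFEI} showed that $v$ is determined by the values of finitely many functions. Mourtada and Reguera \cite{MR} studied the ideal of $W_q$ at its generic point, in characteristic zero. These results concern the generic arc, and do not characterize generating sequences.\\

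Our approach is to keep the whole scheme $V(J_q)$, with its nilpotents, and to let $q$ grow.

\begin{theo}\label{main}
Let $v$ be a divisorial valuation centered at $0\in\A^d$.
\begin{enumerate}
\item Each ideal $J_q$ is finitely generated, and $W_q$ is a generically reduced irreducible component of $V(J_q)$.
\item A family is a generating sequence of $v$ if and only if it is a $q$-system for all $q\geq1$. More precisely, if $q>\binom m2$, the initial forms of any $q$-system generate $\gr_vR$ in degrees $\leq m$.
\item There is an integer $c$, depending only on $v$, with the following property. If $q>\binom{cm}2$, the members of value $\leq m$ of a minimal $q$-system are exactly the members of value $\leq m$ of a minimal generating sequence.
\item The algebra $\gr_vR$ is finitely generated if and only if the least cardinality of a $q$-system is bounded independently of $q$. In that case, for all large $q$, the minimal $q$-systems are the minimal generating sequences.
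\end{enumerate}
\end{theo}

By (1) and \cite{CGP}, no single value of $q$ can suffice in general. The nilpotents are needed too, already for $d=2$ (Example \ref{explane}). The threshold $\binom m2$ cannot be lowered below $(m-3)/2$ for odd $m\geq5$ (Example \ref{exdet}). We have not determined its exact order of growth.

The main step is Theorem \ref{core}: arcs with coefficients in nonreduced rings detect any homogeneous filtration of a polynomial ring, up to an error which depends only on the degree. The jet closures of \cite{dFEI2} raise a related question for a single ideal.

The application concerns Teissier's program of resolution by one toric morphism \cite{T}. A finite family containing the coordinates defines an embedding $\iota$, and a regular subdivision $\Sigma$ of $\mathbb R_+^N$ gives a diagram
$$\xymatrix{\tilde X\ar@{^{(}->}[r]\ar[d]&X_\Sigma\ar[d]^{\mu}\\ \A^d\ar@{^{(}->}[r]^{\iota}&\A^N}$$
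in which $\tilde X$ is the strict transform. Take any finite $q$-system with $q$ large, and add to it the coordinates and one fixed polynomial. Let $E'$ be the toric divisor of weight $(v(f_i))_i$. Proposition \ref{emb} says that:
\begin{itemize}
\item $V(J_q)$ is the scheme-theoretic trace of the corresponding scheme for the monomial valuation of $E'$;
\item $\tilde X$ meets the dense orbit of $E'$ transversally, along a prime divisor whose valuation is $v$;
\item in characteristic zero, or for $d\leq3$, one can add functions and choose $\Sigma$ so that $\tilde X$ is smooth and transversal to all of $E'$.
\end{itemize}
The last point comes from a theorem of Luxton and Qu \cite{LQ}, in the spirit of Tevelev \cite{Te2}. It is the only place where resolution of singularities is used.

\section{Jet schemes}

The arc space of $X$ is the spectrum of $R_\infty=\K[x_i^{(j)}\mid 1\leq i\leq d,\ j\geq0]$. Its points with values in a $\K$-algebra $B$ are the homomorphisms $R\to B[[t]]$. The universal one sends $h$ to
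$$h(t)=h\Big(\sum_jx_1^{(j)}t^j,\ldots,\sum_jx_d^{(j)}t^j\Big)=\sum_jh^{(j)}t^j .$$
The variables with $j\leq n$ are the coordinates of the jet scheme $X_n$. We identify $x_i^{(0)}$ with $x_i$, and take the ideals $J_q$ and $J_q(\f)$ in $R_\m\otimes_RR_\infty$. Since $J_q$ contains $\m$, it defines a closed subscheme of $X_\infty$. Its $B$-points are the $\phi:R\to B[[t]]$ such that
\begin{equation}\label{points}
\phi(\cP_m)\subset(t^{qm})\quad\text{for all }m.
\end{equation}

\begin{lem}\label{chart}
There are nonzero $g_0,\ldots,g_r\in\m$ such that $D=R[g_1/g_0,\ldots,g_r/g_0]$ and $u=g_1/g_0$ have the following properties. The rings $D$ and $D/uD$ are smooth domains, $v$ is the $u$-adic valuation of $D$, and $g_0/u^{v(g_0)}$ is a unit of $D$.
\end{lem}

\begin{proof}
The valuation $v$ is defined by a prime divisor $E$ on a normal variety $Y$ with a birational morphism to $X$. After shrinking, $Y=\Spec D$ and $E$ are smooth and $E$ has an equation $u$. Write nonzero generators of $D$, the first of which is $u$, over a common denominator $g_0\in\m$. The numerators lie in $\m$ as well. Put $b=v(g_0)$ and $\epsilon=g_0/u^b\in D\setminus uD$. Since $1/\epsilon=g_1^b/g_0^{b+1}$, it remains to replace $D$ by $D[1/\epsilon]$ and to use the denominator $g_0^{b+1}$.
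\end{proof}

We keep $Y=\Spec D$ and $E=\{u=0\}$, and we set
$$g=g_0g_1,\qquad c=1+\max_jv(g_j).$$
Let $\Cont^q(E)\subset Y_\infty$ be the scheme of arcs that send $u$ to $t^q$ times a unit. It is integral, because $Y$ and $E$ are smooth and irreducible. By definition, $W_q$ is the closure of its image in $X_\infty$. The generic point of $\Cont^1(E)$ is an arc $\gamma:D\to L[[t]]$ over a field $L$, and $v=\ord_t\circ\gamma$.

Define the Hasse derivatives by $h(x+z)=\sum_\alpha\partial_\alpha h(x)z^\alpha$.

\begin{lem}\label{taylor}
We have $v(\partial_\alpha h)\geq v(h)-c|\alpha|$ for all $h\in R$. In particular $\cP_{cm+1}\subset\m^{m+1}$.
\end{lem}

\begin{proof}
Define $\gamma':R\to L(z_1,\ldots,z_d)[[t]]$ by $\gamma'(x_i)=\gamma(x_i)+t^cz_i$. By the choice of $c$, the series $\gamma'(g_j)$ and $\gamma(g_j)$ have the same leading term. So $\gamma'$ extends to $D$, agrees with $\gamma$ modulo $t$, and sends $u$ to a series of order one. Hence
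$$\gamma'(h)=\sum_\alpha\gamma(\partial_\alpha h)\,t^{c|\alpha|}z^\alpha$$
has order $v(h)$, which gives the inequality. If $h\notin\m^{m+1}$, some $\partial_\alpha h$ with $|\alpha|\leq m$ has value zero, so $v(h)\leq cm$.
\end{proof}

\begin{prop}\label{finite}
The scheme $V(J_q)$ is the inverse image of a closed subscheme of $X_{qc-1}$. Hence $J_q$ is finitely generated, and every $q$-system contains a finite one. The open subscheme of $V(J_q)$ where $g^{(qv(g))}\neq0$ is isomorphic to $\Cont^q(E)$, and its closure is $W_q$.
\end{prop}

\begin{proof}
Let $\phi$ satisfy (\ref{points}), and let $\phi'(x_i)=\phi(x_i)+t^{qc}z_i$ with $z_i\in B[[t]]$. By Taylor's formula and Lemma \ref{taylor}, $\phi'$ satisfies (\ref{points}) too. So, for every $B$, condition (\ref{points}) depends only on $\phi$ modulo $t^{qc}$. It follows that $J_q$ does not change if we set $x_i^{(j)}=0$, $j\geq qc$, in its generators. They then lie in the Noetherian ring of $X_{qc-1}$.

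Suppose that $\phi$ satisfies (\ref{points}) and that $g^{(qv(g))}$ is invertible at $\phi$. For $j=0,1$, the series $\phi(g_j)$ is then $t^{qv(g_j)}$ times a unit. As $v(g_j)\geq v(g_0)$ for all $j$, the map $\phi$ extends uniquely to $D\to B[[t]]$, and it sends $u$ to $t^q$ times a unit. Conversely, a $B$-point of $\Cont^q(E)$ satisfies (\ref{points}) because $\cP_m\subset u^mD$. It makes $g^{(qv(g))}$ invertible because $g/u^{v(g)}$ is a unit of $D$.
\end{proof}

Let $F_m(\f)\subset\cP_m$ be the ideal generated by the monomials in the $f_i$ of value at least $m$.

\begin{lem}\label{easy}
Suppose that the $\ini_vf_i$ generate $\gr_vR$ in degrees $\leq cm$. Then $\cP_mR_\m=F_m(\f)R_\m$. Consequently $h^{(j)}\in J_q(\f)$ for all $q$, all $h\in\cP_m$ and all $j<qm$.
\end{lem}

\begin{proof}
Subtracting initial forms successively gives $\cP_m\subset F_m(\f)+\cP_{cm+1}$. We have $\cP_{cm+1}\subset\m^{m+1}\subset\m\cP_m$, so Nakayama's lemma applies. Modulo $J_q(\f)$, the universal arc sends $F_m(\f)R_\m$ into $(t^{qm})$.
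\end{proof}

\section{Homogeneous filtrations from the equations of jet schemes}

In this section $V$ is a finite-dimensional vector space and $A=\operatorname{Sym}V=\bigoplus A_n$. An \emph{order function} assigns to each homogeneous element $p$ of positive degree a number $\omega(p)\in\mathbb N\cup\{\infty\}$. We require that the sets $\{p\in A_n\mid\omega(p)\geq a\}$ be vector subspaces, and that
$$\omega(pp')\geq\omega(p)+\omega(p').$$
Let $J(\omega)\subset A_\infty$ be the ideal generated by the $p^{(j)}$ with $j<\omega(p)$.

\begin{theo}\label{core}
If $h\in A_n$ and $\omega(h)<\infty$, then $h^{(e)}\notin J(\omega)$ for some $e\leq\omega(h)+\binom n2$.
\end{theo}

We shall construct a linear form which vanishes on $J(\omega)$ but not on $h^{(e)}$. We describe such forms by symmetric polynomials, following Feigin and Stoyanovsky \cite{FS} (see also \cite{DFMM}). The form will be corrected along one family of diagonals at a time. The correction terms have the shape of shuffle products, and the ideals $\fa_S$ below are familiar from box splines \cite{DM} and from Efimov's work on cohomological Hall algebras \cite{E}.

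For a nonempty finite set $S$, let $C_S=\K[t_i\mid i\in S]$. Let $\Lambda_S\subset C_S$ be the ring of symmetric polynomials, and $I_S\subset C_S$ the ideal generated by the differences $t_i-t_j$. Put
$$H_S=\operatorname{Hom}_\K(V^{\otimes S},C_S),$$
graded by the degree in the $t_i$. The permutations of $S$ act simultaneously on the tensor factors and on the variables. Let $\Gamma_S\subset H_S$ be the invariants. Let $M_S$ be the set of $\Phi\in\Gamma_S$ such that, for all nonempty $T\subset S$, all $p\in V^{\otimes T}$ and all $y\in V^{\otimes(S\setminus T)}$,
\begin{equation}\label{adm}
\Phi(p\otimes y)\big|_{t_i=t\ (i\in T)}\quad\text{is divisible by }t^{\omega(p)}.
\end{equation}
Here $\omega(p)$ refers to the image of $p$ in $A$, and $t^\infty=0$. The set $M_S$ is a graded $\Lambda_S$-module. When $S=[n]=\{1,\ldots,n\}$ we use the index $n$.

The part of $A_\infty$ of degree $n$ in the variables $y^{(j)}$, $y\in V$, is an $n$-th symmetric power. So each $\Phi\in\Gamma_n$ defines a linear form $\ell_\Phi$ on it, by the coefficientwise identity
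\begin{equation}\label{dual}
\ell_\Phi\big(y_1(t_1)\cdots y_n(t_n)\big)=\Phi(y_1\otimes\cdots\otimes y_n),\qquad y_i\in V.
\end{equation}
Extend $\ell_\Phi$ by zero in the other degrees. Condition (\ref{adm}) says that $\ell_\Phi$ kills all multiples of $p^{(j)}$ for $j<\omega(p)$. Thus $\ell_\Phi$ vanishes on $J(\omega)$ whenever $\Phi\in M_n$.

For disjoint $S$ and $T$, put
$$\theta_{S,T}=\prod_{i\in S,\ j\in T}(t_i-t_j).$$
Let $\fa_S\subset I_S$ be the ideal generated by the $\theta_{T,S\setminus T}$ with $\emptyset\neq T\subsetneq S$. For a partition $\pi$ of $[n]$ into $|\pi|$ blocks, let $\theta_\pi$ be the product of the $\theta_{S,T}$ over the unordered pairs of distinct blocks; it is defined up to sign. Put
$$\Lambda_\pi=\bigotimes_{S\in\pi}\Lambda_S,\qquad\Gamma_\pi=\bigotimes_{S\in\pi}\Gamma_S,\qquad M_\pi=\bigotimes_{S\in\pi}M_S,\qquad\fa_\pi=\sum_{S\in\pi}\fa_SC_n .$$
Tensor products are over $\K$, so $M_\pi\subset\Gamma_\pi\subset H_n$. Each $\theta_{S,T}$ with $S,T\in\pi$ belongs to $\Lambda_\pi$. Finally put $\kappa(s)=\binom s2-s+1$, so that
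\begin{equation}\label{kappa}
\kappa(s+s')=\kappa(s)+\kappa(s')+ss'-1.
\end{equation}

\begin{lem}\label{comb}
\begin{enumerate}
\item We have $I_S^{\kappa(|S|)+1}\subset\fa_S$.
\item If $\pi'$ is obtained by merging two blocks $S,T$ of $\pi$, then $M_{\pi'}\subset M_\pi$ and $\fa_{\pi'}\subset\fa_\pi+(\theta_{S,T})$.
\item If $\sigma\neq\pi$ and $|\sigma|\leq|\pi|$, then $\theta_\pi\in\fa_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a set $G$ of edges of the complete graph on $S$, let $p_G$ be the product of the corresponding differences. If the remaining edges do not connect $S$, then $p_G\in\fa_S$. This is the case whenever $|G|>\kappa(|S|)$. If they connect $S$, their differences generate $I_S$, so $I_Sp_G$ is generated by products $p_{G'}$ with $|G'|=|G|+1$. By induction, $I_S^k\subset\fa_S+(p_G\mid |G|=k)$ for all $k$.

(2) For $\Phi\in M_{S\cup T}\subset\Gamma_S\otimes\Gamma_T$, the conditions (\ref{adm}) attached to the subsets of $S$ say that $\Phi\in M_S\otimes\Gamma_T$. Likewise $\Phi\in\Gamma_S\otimes M_T$, and so $\Phi\in M_S\otimes M_T$. Next, a splitting of $S\cup T$ into two parts, other than $\{S,T\}$, splits $S$ or $T$. The corresponding generator of $\fa_{S\cup T}$ is then a multiple of a generator of $\fa_S$ or of $\fa_T$.

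(3) The partition $\sigma$ does not refine $\pi$, so one of its blocks $S$ meets two blocks of $\pi$. Then $\theta_\pi$ is a multiple of a generator of $\fa_S$.
\end{proof}

\begin{lem}\label{div}
Let $|\pi|\geq2$. For $S\in\pi$, let $N_S\subset H_S$ be a graded $\Lambda_S$-submodule, and put
$$Q=H_n\Big/\Big(\bigotimes_{S\in\pi}N_S+\fa_\pi H_n\Big).$$
Then multiplication by $\theta_\pi$ is injective on $Q$. An element of $Q$ which is divisible by $\theta_{S,T}$ for every pair of distinct blocks is divisible by $\theta_\pi$.
\end{lem}

\begin{proof}
Let $\bar H_S=H_S/\fa_SH_S$, and let $\bar N_S$ be the image of $N_S$ in it. With $\bar H=\bigotimes\bar H_S$ and $\bar N=\bigotimes\bar N_S$, we have $Q=\bar H/\bar N$.

Fix $i\in S$. The generators of $\fa_S$ are polynomials in the differences. So Lemma \ref{comb}(1) gives $C_S/\fa_S=Z[t_i]$, where $Z$ is the finite-dimensional algebra generated by the differences. The element $\tau_S=\prod_{j\in S}t_j$ is monic in $t_i$ over $Z$. Hence $\bar H_S$ and its submodule $\bar N_S$ are finite and free over $\K[\tau_S]$. Their quotient is graded, so it becomes free when $\tau_S$ is inverted.

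Put $\tau=\prod_S\tau_S$. The modules $\bar H$ and $\bar N$ are finite and free over $\K[\tau_S\mid S\in\pi]$, and $Q[1/\tau]$ is finite and free over $\K[\tau_S^{\pm1}\mid S\in\pi]$. So all three are zero or Cohen--Macaulay of dimension $|\pi|$, over $\Lambda_\pi$ or $\Lambda_\pi[1/\tau]$. They are supported on the image of the linear space on which $t_i$ takes a common value $t_S$ along each block $S$.

On this space $\theta_{S,T}$ is a power of $t_S-t_T$. Let $\theta$ and $\theta'$ correspond to two different pairs of blocks; omit $\theta'$ if $|\pi|=2$. They cut out a linear subspace of the expected codimension. This subspace contains $(1,\ldots,1)$, where $\tau\neq0$. Therefore $\theta,\theta',\tau$ is a regular sequence on $\bar H$ and on $\bar N$, and $\theta,\theta'$ is a regular sequence on $Q[1/\tau]$, whenever these modules are nonzero.

By the snake lemma, the kernel of $\theta$ on $Q$ embeds in $\bar N/\theta\bar N$. It is killed by a power of $\tau$, so it is zero. In the same way, the kernel of $\theta'$ on $Q/\theta Q$ embeds in $\bar N/(\theta,\theta')\bar N$ and is zero. The first assertion follows. For the second, number the factors $\theta_1,\theta_2,\ldots$ of $\theta_\pi$. If $\theta_1\cdots\theta_k\xi\in\theta_{k+1}Q$, then $\xi\in\theta_{k+1}Q$ by what precedes. We conclude by induction on $k$.
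\end{proof}

The next lemma is the source of the bound in Theorem \ref{core}.

\begin{lem}\label{two}
Let $\pi=\{S,T\}$, $s=|S|$, $s'=|T|$, and let $b\geq\kappa(s)$ and $b'\geq\kappa(s')$ be integers. Every homogeneous $P\in\Lambda_\pi$ of degree at least $b+b'+ss'-1$ belongs to
$$(\Lambda_S)_{\geq b}\otimes(\Lambda_T)_{\geq b'}+\fa_\pi+\theta_{S,T}C_n .$$
\end{lem}

\begin{proof}
Put $\beta=b+\binom s2$ and $\beta'=b'+\binom{s'}2$. We first show that the ideal
$$\mathfrak c=(C_S)_{\geq\beta}\otimes(C_T)_{\geq\beta'}+I_S^{\beta+1}C_n+I_T^{\beta'+1}C_n+\theta_{S,T}C_n$$
contains all forms of degree at least $\beta+\beta'+ss'-1$.

Fix $i\in S$ and $j\in T$. Such a form is a sum of terms $zz'p(t_i,t_j)$. Here $z$ is a monomial of degree $k$ in the $t_l-t_i$, $l\in S$, the factor $z'$ is a monomial of degree $k'$ in the $t_l-t_j$, $l\in T$, and $p$ is a binary form. We use descending induction on $k+k'$. If $k>\beta$ or $k'>\beta'$, the term is in $\mathfrak c$. Otherwise
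$$p\in\big(t_i^{\beta-k}t_j^{\beta'-k'},\ (t_i-t_j)^{ss'}\big),$$
because two coprime binary forms of degrees $a,a'$ generate all forms of degree at least $a+a'-1$. The first generator contributes an element of $\mathfrak c$. The second can be replaced by $\theta_{S,T}$, at the cost of terms with larger $k+k'$. This proves the claim.

Let $\delta_S:C_S\to\Lambda_S$ be antisymmetrization followed by division by the Vandermonde determinant. This operator is defined over $\mathbb Z$. It is $\Lambda_S$-linear, lowers degrees by $\binom s2$, and sends a suitable monomial of degree $\binom s2$ to $1$. The $I_S$-adic order is a symmetric valuation, with value $\binom s2$ on the Vandermonde determinant. So $\delta_S$ sends $I_S^{\beta+1}$ into $I_S^{b+1}\subset\fa_S$.

Now write $P=(\delta_S\otimes\delta_T)(P')$, with $P'$ homogeneous of degree $\deg P+\binom s2+\binom{s'}2$. Then $P'\in\mathfrak c$. Since $\delta_S\otimes\delta_T$ commutes with multiplication by $\theta_{S,T}$, the lemma follows.
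\end{proof}

We view linear forms on $A_n$ as symmetric forms on $V^{\otimes n}$, hence as elements of $\Gamma_n$ of degree zero.

\begin{prop}\label{glue}
Let $a\in\mathbb N$, and let $\lambda$ be a linear form on $A_n$ which vanishes on all $p$ with $\omega(p)>a$. If $P\in\Lambda_n$ is homogeneous of degree $e\geq a+\kappa(n)$, then $P\lambda\in M_n+\fa_nH_n$.
\end{prop}

\begin{proof}
Since $e\geq a$, the element $P\lambda$ satisfies (\ref{adm}) for $T=[n]$. So does every element congruent to it modulo $\fa_nH_n$. This settles the case $n=1$, and we continue by induction on $n$.

Put $Q_\pi=H_n/(M_\pi+\fa_\pi H_n)$. Starting from $\Phi_1=P\lambda$, we construct $\Phi_2,\ldots,\Phi_n\in\Gamma_n$ such that
\begin{equation}\label{ind}
\Phi_r\equiv P\lambda \bmod\fa_nH_n,\qquad \Phi_r=0\text{ in }Q_\pi\text{ whenever }2\leq|\pi|\leq r .
\end{equation}
This is enough. Indeed, for $\emptyset\neq T\subsetneq[n]$, let $\pi$ consist of $T$ and of singletons. The elements of $M_\pi$ and of $\fa_\pi H_n$ satisfy (\ref{adm}) for $T$, and therefore so does $\Phi_n$. Thus $\Phi_n\in M_n$.

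Suppose that $\Phi_{r-1}$ has been constructed, and let $|\pi|=r$. We claim that $\Phi_{r-1}$ is divisible by $\theta_\pi$ in $Q_\pi$.\\

\underline{Case 1:} $r=2$. Write $\pi=\{S,T\}$, $s=|S|$, $s'=|T|$. Choose bases $(p_i)$ of $A_s$ and $(p'_j)$ of $A_{s'}$ adapted to the filtrations defined by $\omega$. In terms of the dual bases,
$$\lambda=\sum_{i,j}\lambda(p_ip'_j)\ p_i^*\otimes p_j'^*,$$
and only pairs with $\omega(p_i)+\omega(p'_j)\leq a$ contribute. For such a pair, put $b=\omega(p_i)+\kappa(s)$ and $b'=\omega(p'_j)+\kappa(s')$. The form $p_i^*$ vanishes where $\omega>\omega(p_i)$, and similarly for $p_j'^*$. So the induction on $n$ gives
$$(\Lambda_S)_{\geq b}\,p_i^*\subset M_S+\fa_SH_S,\qquad(\Lambda_T)_{\geq b'}\,p_j'^*\subset M_T+\fa_TH_T .$$
By (\ref{kappa}) we have $e\geq b+b'+ss'-1$. Lemma \ref{two} now shows that $P\,p_i^*\otimes p_j'^*$ is divisible by $\theta_{S,T}$ in $Q_\pi$.\\

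\underline{Case 2:} $r\geq3$. Merging any two blocks $S,T$ of $\pi$ gives a partition $\pi'$ with $2\leq|\pi'|=r-1$. By (\ref{ind}) and Lemma \ref{comb}(2),
$$\Phi_{r-1}\in M_{\pi'}+\fa_{\pi'}H_n\subset M_\pi+\fa_\pi H_n+\theta_{S,T}H_n .$$
The claim follows from Lemma \ref{div}.\\

So $\Phi_{r-1}=\theta_\pi\xi$ in $Q_\pi$, for some $\xi\in H_n$. Since $\Phi_{r-1}\in\Gamma_\pi$, we have $\theta_\pi\xi\in\Gamma_\pi+\fa_\pi H_n$. By Lemma \ref{div} with $N_S=\Gamma_S$, we may take $\xi\in\Gamma_\pi$.

These choices must be made symmetrically, and in positive characteristic we cannot average. For each $s$, fix a basis of $\Gamma_s$ which contains a basis of $M_s$ and a basis of $K_s=\Gamma_s\cap\fa_sH_s$. This gives a basis of every $\Gamma_S$, because all bijections $S\to[s]$ induce the same isomorphism $\Gamma_S\simeq\Gamma_s$. The kernel of $\Gamma_\pi\to Q_\pi$ is
$$M_\pi+\sum_{S\in\pi}K_S\otimes\bigotimes_{T\neq S}\Gamma_T,$$
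so it is spanned by part of the product basis of $\Gamma_\pi$. Let $U_\pi$ be the span of the other basis vectors. Every permutation $w$ of $[n]$ satisfies $wU_\pi=U_{w\pi}$.

As $\theta_\pi$ is injective on $Q_\pi$, there is a unique $\Psi_\pi\in\theta_\pi U_\pi$ which equals $\Phi_{r-1}$ in $Q_\pi$. By uniqueness $w\Psi_\pi=\Psi_{w\pi}$, so
$$\Phi_r=\Phi_{r-1}-\sum_{|\pi|=r}\Psi_\pi$$
belongs to $\Gamma_n$. By Lemma \ref{comb}(3), $\Psi_\pi\in\fa_\sigma H_n$ for every $\sigma\neq\pi$ with $|\sigma|\leq r$, including the partition with one block. Hence $\Phi_r$ satisfies (\ref{ind}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Put $a=\omega(h)$, and choose $\lambda$ as in Proposition \ref{glue} with $\lambda(h)=1$. Let $e$ be the least multiple of $n$ with $e\geq a+\kappa(n)$. Then $e\leq a+\binom n2$. The proposition gives $\Phi\in M_n$ congruent to $(t_1\cdots t_n)^{e/n}\lambda$ modulo $\fa_nH_n$. Setting all $t_i=t$ in (\ref{dual}), we obtain $\ell_\Phi(h(t))=t^e$. So $\ell_\Phi(h^{(e)})=1$, while $\ell_\Phi$ vanishes on $J(\omega)$.
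\end{proof}

Arcs over fields see only the integral closures of the powers of an ideal. For homogeneous ideals, arcs over arbitrary rings see the powers themselves.

\begin{cor}
Let $\mathfrak b\subsetneq A$ be a homogeneous ideal, $h\in A_n$ with $n\geq1$, and $q>\binom n2$. Then $h\in\mathfrak b^m$ if and only if every $\phi:A\to B[[t]]$ with $\phi(\mathfrak b)\subset(t^q)$ satisfies $\phi(h)\in(t^{qm})$.
\end{cor}

\begin{proof}
Necessity is clear. For the converse, take $\omega(p)=q\sup\{k\mid p\in\mathfrak b^k\}$ and $B=A_\infty/J(\omega)$. If $h\notin\mathfrak b^m$, then $\omega(h)+\binom n2<qm$, and Theorem \ref{core} applies.
\end{proof}

\section{Generating sequences and toric embeddings}

The valuation ideals of $v$ are not homogeneous in general. We reduce to the previous section by using the coefficients of an arc as new variables.

The argument works for any arc $\gamma:R\to L[[t]]$ over a field $L$, centered at the origin, and for $v=\ord_t\circ\gamma$. In the next statement $v$ is of this more general kind and may take the value $\infty$; elements of infinite value have initial form zero. This includes the valuations of space branches. It also includes divisorial valuations centered at a closed point of a singular affine variety, whose equations are then placed among the $f_i$.

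\begin{theo}\label{detect}
Let $h\in R$ have value $m$, with $1\leq m<\infty$, and let $q>\binom m2$. If $h^{(j)}\in J_q(\f)$ for all $j<qm$, then $\ini_vh$ is a polynomial in the $\ini_vf_i$.
\end{theo}

\begin{proof}
We may assume that $L$ is algebraically closed. Taking leading terms along $\gamma$ embeds $\gr_vR$ in the graded ring $L[t]$. Let $G\subset L[t]$ be the $\K$-algebra generated by the $\ini_vf_i$, and suppose that $\ini_vh\notin G$.

Let $A=\K[y_{ik}\mid 1\leq i\leq d,\ 1\leq k\leq m]$, with all variables of degree one. Choose $\eta_{ik}\in L$ such that $\eta_{ik}^k$ is the coefficient of $t^k$ in $\gamma(x_i)$. Define
$$\rho:R\to A,\quad x_i\mapsto\sum_{k=1}^my_{ik}^k,\qquad\qquad\varepsilon:A\to L[t],\quad y_{ik}\mapsto\eta_{ik}t .$$
The map $\varepsilon$ is graded, and $\varepsilon\rho\equiv\gamma$ modulo $t^{m+1}$. For $p\in A_k$, $k\geq1$, put
$$\omega(p)=\begin{cases}\infty&\text{if }k>m\text{ or }\varepsilon(p)=0,\\ qk&\text{if }k\leq m\text{ and }0\neq\varepsilon(p)\in G,\\ q(k-1)&\text{if }k\leq m\text{ and }\varepsilon(p)\notin G.\end{cases}$$
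This is an order function. To check the inequality, let $p,p'$ have degrees $k,k'$. If one of them has infinite order, so does $pp'$. If both map into $G$, so does $pp'$. In the remaining case $\omega(p)+\omega(p')\leq q(k+k'-1)\leq\omega(pp')$.

Let $B=A_\infty/J(\omega)$, let $\phi:A\to B[[t]]$ be the universal arc, and put $\psi=\phi\rho$. We have $\psi(\m^{m+1})=0$, so $\psi$ extends to $R_\m$.

Let $f\in\m$ have value $b$. The component $\rho(f)_k$ of degree $k$ has infinite order if $k<b$ or $k>m$. It has order at least $qb$ if $k>b$, and also if $k=b$ and $\ini_vf\in G$. Therefore $\psi(f_i)\in(t^{qv(f_i)})$ for all $i$, that is, $J_q(\f)$ vanishes at $\psi$.

On the other hand $\psi(h)=\phi(\rho(h)_m)$, and $\omega(\rho(h)_m)=q(m-1)$. By Theorem \ref{core}, the coefficient of $t^e$ in $\psi(h)$ is nonzero for some
$$e\leq q(m-1)+\binom m2<qm .$$
So $h^{(e)}\notin J_q(\f)$, a contradiction.
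\end{proof}

From now on $v$ is again a divisorial valuation centered at $0\in\A^d$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{finite}. A generating sequence is a $q$-system for all $q$ by Lemma \ref{easy}. The rest of (2) is Theorem \ref{detect}.

For (3), let $\f$ be a minimal $q$-system with $q>\binom{cm}2$. By (2), it generates $\gr_vR$ in degrees $\leq cm$. Suppose that a member $f$ of value $\leq m$ has its initial form in the algebra generated by those of the other members. These other members then generate $\gr_vR$ in degrees $\leq cm$. By Lemma \ref{easy}, their equations imply those of $f$, which contradicts minimality. So the members of value $\leq m$ generate $\gr_vR$ minimally in degrees $\leq m$. Elements of larger value complete them to a minimal generating sequence.

For (4), suppose that $\gr_vR$ is generated in degrees $\leq m$. By (2), for $q>\binom m2$ the $q$-systems are exactly the generating sequences. If $\gr_vR$ is not finitely generated, the number of its minimal generators of degree $\leq m$ tends to infinity with $m$. By (2), the least cardinality of a $q$-system then tends to infinity with $q$.
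\end{proof}

\begin{rem}
Theorem \ref{detect} gives a selection procedure. For $m=1,2,\ldots$, put $q=\binom m2+1$ and run through representatives $h$ of a basis of $\cP_m/\cP_{m+1}$. Let $\f$ consist of the elements already kept and of generators of $\cP_{m+1}$. Keep $h$ if some $h^{(j)}$ with $j<qm$ is not in $J_q(\f)$. This happens exactly when $\ini_vh$ is not generated by the initial forms already kept, so the output is a minimal generating sequence. The ideals are homogeneous for $\deg x_i^{(j)}=j$, so each test takes place in the jet scheme $X_{qm-1}$.
\end{rem}

We turn to the embedding. Recall that $g=g_0g_1$, and put $q_0=\binom{c^2}2+1$.

\begin{prop}\label{emb}
Let $q\geq q_0$, and let $\f=(f_1,\ldots,f_N)$ be a $q$-system which contains $x_1,\ldots,x_d$ and $g$. Let $\iota:\A^d\hookrightarrow\A^N$ be the embedding $y_i=f_i$, and put $w=(v(f_1),\ldots,v(f_N))$. Let $\Sigma$ be a regular subdivision of $\mathbb R_+^N$ with $w$ as an edge, $E'\subset X_\Sigma$ the corresponding divisor, and $O\subset E'$ its dense orbit.
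\begin{enumerate}
\item $V(J_q)$ is the scheme-theoretic inverse image of $\{\ord_ty_i\geq qw_i\ \forall i\}\subset\A^N_\infty$. The set $W_q$ is the closure of the inverse image of $\{\ord_ty_i=qw_i\ \forall i\}$.
\item The strict transform $\tilde X$ of $\A^d$ is smooth along $O$. It meets $O$ transversally, along a prime divisor whose valuation is $v$.
\item Suppose that $\K$ has characteristic zero or that $d\leq3$. After adding finitely many members to $\f$, one can choose $\Sigma$ so that $\tilde X$ is smooth and meets all of $E'$ transversally, along a prime divisor whose valuation is $v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first assertion is the equality $J_q(\f)=J_q$. Since $g$ belongs to $\f$, the second inverse image is an open subset of the integral scheme described in Proposition \ref{finite}. It contains the generic point, so its closure is $W_q$.

(2) The ideals $F_m(\f)$, $m\geq1$, are $\m$-primary because $\f$ contains the coordinates. By Theorem \ref{main}(2) and Lemma \ref{easy}, we have $g_j\in F_{v(g_j)}(\f)$ for all $j$. In particular each $v(g_j)$ is the value of a monomial in the $f_i$. Since $v(g_1)-v(g_0)=1$, there is a Laurent monomial $y^\alpha$ of weight one.

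Let $\mathbb T$ be the torus of $\A^N$. The chart $\mathbb T\cup O$ has ring $\K[y^\alpha,(y_i/y^{w_i\alpha})^{\pm1}]$, and $O$ has the equation $y^\alpha=0$. In this chart $\tilde X$ is the spectrum of
$$D'=\K\big[s,(f_i/s^{w_i})^{\pm1}\big],\qquad s=f^\alpha .$$
This ring contains $R$ and the elements $\zeta_j=g_j/s^{v(g_j)}$. The product $\zeta_0\zeta_1=g/s^{v(g)}$ is a unit. Hence $D'$ contains all the $g_j/g_0$, that is, $D\subset D'$. Moreover $u=s\zeta_1/\zeta_0$, so the elements $\epsilon_i=f_i/u^{w_i}$ of $D\setminus uD$ are units of $D'$. Conversely $s=u\epsilon^\alpha$. It follows that
$$D'=D[1/(\epsilon_1\cdots\epsilon_N)],\qquad sD'=uD',$$
and Lemma \ref{chart} gives the assertion.

(3) A closed subvariety $U$ of a torus $\mathbb T$ is sch\"on if, for some fan $\Delta$, its closure $\bar U\subset X_\Delta$ is proper and the multiplication $\mathbb T\times\bar U\to X_\Delta$ is smooth and surjective \cite{Te1}. By \cite[Theorem 1.4]{LQ}, every variety in characteristic zero has a dense very affine open subset which is sch\"on in its intrinsic torus. The proof \cite[\S3]{LQ} uses the characteristic only to find a smooth projective compactification with simple normal crossing boundary. For the complement of a hypersurface in $\A^d$ with $d\leq3$, such a compactification exists in every characteristic, by Abhyankar's embedded resolution of surfaces (see \cite{C}).

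Take such an open subset $U$ of $\{f_1\cdots f_N\neq0\}$. It is affine, so its complement in $\A^d$ is a hypersurface, with irreducible equations $p_1,\ldots,p_k$. Add the products $x_1p_j\in\m$ to $\f$, which remains a $q$-system. Now $U=\iota^{-1}(\mathbb T)$, and the $f_i$ generate the units of $U$ modulo constants. So $U$ lies in a translate of a subtorus isomorphic to its intrinsic torus, and it is sch\"on in $\mathbb T$, for some fan $\Delta$.

Choose $\Sigma$ regular, with $w$ as an edge, and such that each cone of $\Delta$ meets $\mathbb R_+^N$ in a union of cones of $\Sigma$. By \cite[Lemma 2.2 and Proposition 2.5]{Te1}, $\tilde X$ meets the orbit of $\sigma\in\Sigma$ only if the relative interior of $\sigma$ meets the support of $\Delta$. In that case $\sigma$ lies in a cone of $\Delta$. The base change of $\mathbb T\times\bar U\to X_\Delta$ to $X_\sigma$ is smooth. Its source is therefore reduced and contains $\mathbb T\times U$ as a dense subset, so it equals $\mathbb T\times(\tilde X\cap X_\sigma)$.

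Thus $\mathbb T\times\tilde X\to X_\Sigma$ is smooth. Consequently the schemes $\tilde X$ and $\tilde X\cap E'$ are smooth, and $\tilde X\cap O$ is dense in $\tilde X\cap E'$. We conclude by (2).
\end{proof}

\begin{ex}\label{explane}
Let $v$ be the divisorial valuation on $\K[x,y]$ with generating sequence
$$x,\qquad y,\qquad h=y^2-x^3,\qquad f=h^2-x^5y,$$
of values $4,6,13,27$. If $x,y,f$ have orders at least $4q,6q,27q$ along an arc over a field, then $h$ has order at least $13q$. So $J_q(x,y,f)$ and $J_q$ have the same radical for every $q$. Yet $x,y,f$ is not a generating sequence, since $13$ is not in the semigroup generated by $4,6,27$. Theorem \ref{main}(2) therefore fails for the reduced structures.
\end{ex}

\begin{ex}\label{exdet}
Let $X$ be the space of $n\times n$ matrices, $n\geq3$. Let $v$ be the order along the arc $t(a+tb)$, where $a$ is a generic matrix of rank one and $b$ is a generic matrix. Its divisor is obtained by blowing up the origin and then the Segre variety. The algebra $\gr_vR$ is graded by both degree and value.

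A nonzero form of degree $j\geq1$ has value at most $2j-1$. Otherwise it would be invariant under translation by every matrix of rank one, hence constant. The $j\times j$ minors have value $2j-1$. A product of two nonconstant forms, of total degree $n$, has value at most $2n-2$. So $\ini_v\det$ is a minimal generator, of value $m=2n-1$.

Choose a generating sequence of forms which contains all minors, and whose members of degree $n$ and value $m$ are linearly independent. Removing $\det$ leaves a family which does not generate $\gr_vR$ in degree $m$. We show that it is still a $q$-system for $q\leq n-2=(m-3)/2$.

Let $x(t)$ be a matrix over $B[[t]]$ whose $j\times j$ minors are divisible by $t^{q(2j-1)}$ for $1\leq j<n$. The proper minors of $\xi(t)=t^{-2q}x(t)$ have poles of order at most $q$. We must prove the same for $\det\xi(t)$. Consider the determinant with rows
$$\xi_1(t)-\xi_1(z),\quad\ldots,\quad\xi_{n-1}(t)-\xi_{n-1}(z),\quad\xi_n(t).$$
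It is divisible by $(t-z)^{n-1}$. By multilinearity and Laplace expansion, it is congruent to $\det\xi(t)$ modulo $(tz)^{-q}B[[t,z]]$. Let $\beta$ be the coefficient of $t^{-q-i}$ in $\det\xi(t)$, with $i\geq1$. Take the homogeneous part of degree $-q-i$ of our determinant, set $t=1$ and multiply by $z^q$. We obtain a polynomial $\beta z^q+(\text{lower terms})$ which is divisible by $(1-z)^{n-1}$. Since $q<n-1$, it is zero, and $\beta=0$.
\end{ex}

Let $q(m)$ be the least integer such that, in all dimensions and for all $q\geq q(m)$, every $q$-system generates the graded algebra in degrees $\leq m$. Theorem \ref{main} and Example \ref{exdet} give
$$\Big\lfloor\frac{m-1}2\Big\rfloor\leq q(m)\leq\binom m2+1 .$$
We do not know whether $q(m)$ grows linearly. The quadratic term in our proof is the sum of the degrees $|S||T|$ of the factors $\theta_{S,T}$ which separate the diagonals, so a better bound would require another way of separating them.

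\end{document}
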